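\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\const}{\operatorname{const}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Recognizing Cartesian products from a single column]
{Recognizing Cartesian products of matrices\\ by guessing a single column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix is a \emph{$1$-product} if, after permuting rows and columns, it
is obtained by stacking every column of one matrix on every column of
another. Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia used mutual
information and submodular function minimization to recognize
$1$-products in polynomial time. We give a short elementary proof of their
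theorem. Each column of the matrix suggests one partition of the rows, and
an extremal argument shows that these are the only partitions one has to
try. The same argument recognizes $2$-products.
\end{abstract}

\maketitle

\section{Introduction}

A proposed factorization is usually easy to verify, and the difficulty in
factoring an object lies in the number of candidates. In this note we show
that, for Cartesian products of matrices, a short list of candidates can
be read directly from the input.

Let $S_1 \in \R^{m_1 \times n_1}$ and $S_2 \in \R^{m_2 \times n_2}$, and
write $(a,b)$ for the column vector with $a$ on top of $b$. The
\emph{$1$-product} $S_1 \otimes S_2$ is the
$(m_1+m_2) \times n_1n_2$ matrix having one column $(a,b)$ for each choice
of a column $a$ of $S_1$ and a column $b$ of $S_2$. Repeated columns are
allowed, and are counted with multiplicity. For instance,
\[
\begin{pmatrix} 0&1&0\\ 0&0&1 \end{pmatrix} \otimes
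\begin{pmatrix} 2&3 \end{pmatrix} =
\begin{pmatrix} 0&0&1&1&0&0\\ 0&0&0&0&1&1\\ 2&3&2&3&2&3 \end{pmatrix}.
\]
Matrices that differ only in the order of their rows and columns are called
\emph{isomorphic}. We say that $S$ \emph{is a $1$-product} if it is
isomorphic to some $S_1 \otimes S_2$ in which each factor has at least one
row and one column. Our aim is a simple proof of the following result.

\begin{thm}[Aprile \emph{et al.} {\cite[Theorem 1]{ACFFHM20}}]\label{thm:main}
There is an algorithm, polynomial in $m$ and $n$, that decides whether a
given matrix $S \in \R^{m \times n}$ is a $1$-product and, if so, returns
matrices $S_1, S_2$ with $S_1 \otimes S_2$ isomorphic to $S$.
\end{thm}

The interest of the theorem comes from geometry. As shown
in~\cite{ACFFHM20}, it allows one to decide from the slack matrix of a
polytope whether the polytope is affinely equivalent to a Cartesian
product.

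The proof in~\cite{ACFFHM20} regards the entries of a random column as
random variables. The mutual information between a set of rows and its
complement is a symmetric submodular function, which is minimized by
Queyranne's algorithm~\cite{Queyranne}. The authors remark, there and in
the journal version~\cite{ACFFHM21}, that they know no simpler proof.

Closely related problems have been solved in other areas.
Ryabko~\cite{Ryabko} splits a set of random variables into two independent
groups by growing one group an element at a time, each element being found
by a sequence of comparisons of mutual informations. His procedure can
take the place of Queyranne's. One can also encode $S$ by the multilinear
polynomial $\sum_j \prod_i x_{i,S_{ij}}$ and factor it by means of identity
tests, following Shpilka and Volkovich~\cite{SV} (see also~\cite{EP}).
Finally, a matrix with distinct columns is a relation in the sense of
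database theory, and Olteanu, Koch and Antova~\cite[Section 6]{OKA}
compute the prime factorization of a relation (see also~\cite{GM}). Their
algorithm is the closest to ours. In our language, it removes the constant
rows, recursively factors the columns having a prescribed entry in one row,
and checks which of the resulting prime factors divide the remaining
columns.

Like~\cite{OKA}, we prescribe some entries and look at the rows that become
constant. Our contribution is the observation that a single such step,
dictated by a single column, exposes the whole row partition
(Lemma~\ref{lem:column}). The algorithm therefore just tries every column.
It has no recursion and maintains no invariant, and its analysis needs no
probability, submodularity, polynomials or unique factorization. Repeated
columns play no role in finding the candidates. They matter only when a
given partition is checked, which we do with the multiplicity table
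of~\cite{ACFFHM20}.

The algorithm uses $O(mn^2)$ operations. This is within the bound
$O(m^3(m+n))$ reported in~\cite{ACFFHM20} when $n = O(m^2)$, and exceeds it
for larger $n$; our goal here is simplicity rather than speed.

\smallskip
\noindent\textbf{Paper Outline.}
Section~\ref{sec:prop} contains the key lemma. In Section~\ref{sec:alg} we
deduce Theorem~\ref{thm:main}, and then show that the lemma also handles
the $2$-products of~\cite{ACFFHM20}. No proof below relies on any of the
cited results.

\section{A property of 1-products}\label{sec:prop}

Let $S \in \R^{m \times n}$, let $X$ be a non-empty proper subset of
$[m] := \{1,\dots,m\}$, and put $\overline{X} := [m] \setminus X$. We say
that $X$ \emph{splits} $S$ if $S$ is isomorphic to some $S_1 \otimes S_2$
in such a way that the rows in $X$ are those coming from $S_1$. Thus $S$ is
a $1$-product if and only if some set splits it.

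A row is \emph{constant} if all its entries are equal, and $\const(S)$
denotes the set of indices of the constant rows of $S$. If $m \geq 2$ and
row $i$ is constant, then $\{i\}$ splits $S$: take for $S_1$ the
$1 \times 1$ matrix holding the constant, and for $S_2$ the other rows
of $S$.

Fix an arbitrary column $c$ of $S$, say the first. For each column $e$
of $S$, define
\[
S[e] := \text{the submatrix formed by the columns that agree with $e$
wherever $e$ differs from $c$.}
\]
That is, a column $f$ is kept if $f_i = e_i$ for all $i$ with
$e_i \neq c_i$. In particular $e$ itself is kept.

In the example of the introduction, let $e$ be the third column. It differs
from the first column in row $1$ only, so $S[e]$ consists of the third and
fourth columns. Hence $\const(S[e]) = \{1,2\}$, which is the entire row
set of the first factor. Such a column always exists.

\begin{lem}\label{lem:column}
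If $X$ splits $S$, then $S$ has a column $e$ with
$\const(S[e]) = X \cup \const(S)$.
\end{lem}

\begin{proof}
We may assume that $S = S_1 \otimes S_2$, where $X$ is the row set of
$S_1$. Write $c = (a,b)$. Choose a column $a^*$ of $S_1$ that differs from
$a$ in as many rows as possible, and let $D \subseteq X$ be the set of
these rows. Then $e := (a^*,b)$ is a column of $S$, and it differs from $c$
exactly on $D$.

A column of $S_1$ that agrees with $a^*$ on $D$ already differs from $a$ in
$|D|$ rows. By maximality it agrees with $a$ on $X \setminus D$, and so it
equals $a^*$. Hence, up to repetitions, the columns of $S[e]$ are exactly
the vectors $(a^*,b')$, where $b'$ ranges over all columns of $S_2$. So
every row in $X$ is constant in $S[e]$, while a row in $\overline{X}$ is
constant in $S[e]$ if and only if it is constant in $S$.
\end{proof}

\section{Algorithms}\label{sec:alg}

The algorithms below examine the entries of $S$ only by testing them for
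equality. All other computations are on integers of size $O(\log(mn))$.

\subsection{Recognizing 1-products by trying every column}

We first explain how to check one candidate. The table $M$ in the next
proof is taken from the proof of~\cite[Lemma 9]{ACFFHM20}; here we factor
it by an explicit formula.

\begin{lem}\label{lem:test}
Given $S \in \R^{m \times n}$ and $\emptyset \neq X \subsetneq [m]$, one
can decide in polynomial time whether $X$ splits $S$ and, if so, find
corresponding factors $S_1, S_2$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_k$ and $b_1,\dots,b_\ell$ be the distinct restrictions of
the columns of $S$ to $X$ and to $\overline{X}$, respectively, so that
$k,\ell \leq n$. Let $M_{ij}$ be the number of columns of $S$ with
restrictions $a_i$ and $b_j$. By the definition of the $1$-product, $X$
splits $S$ if and only if there are non-negative integers $u_i, v_j$ with
\begin{equation}\label{eq:table}
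M_{ij} = u_i v_j \qquad \text{for all } i \in [k],\ j \in [\ell].
\end{equation}
The factors then consist of $u_i$ copies of each $a_i$ and of $v_j$ copies
of each $b_j$. A common divisor of the $v_j$ can be moved to the $u_i$, so
we may require $\gcd(v_1,\dots,v_\ell) = 1$. Then~\eqref{eq:table} forces
\[
u_i = \gcd(M_{i1},\dots,M_{i\ell}) \qquad \text{and} \qquad
v_j = M_{1j}/u_1 .
\]
Since no row of $M$ is zero, these formulas always define non-negative
integers. It suffices to compute them and check~\eqref{eq:table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m = 1$, then $S$ is not a $1$-product. If $m \geq 2$ and $S$ has a
constant row, we split off that row. Otherwise $\const(S) = \emptyset$, and
by Lemma~\ref{lem:column} every set that splits $S$ equals $\const(S[e])$
for one of the $n$ columns $e$. We compute these $n$ sets, in $O(mn)$ steps
each, and apply Lemma~\ref{lem:test} to those different from $\emptyset$
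and $[m]$. If one of them splits $S$, we return its factors. If none does,
$S$ is not a $1$-product.
\end{proof}

To obtain the bound $O(mn^2)$ mentioned in the introduction, first relabel
the values in each row by integers in $[n]$, using $O(mn^2)$ equality
tests. Each application of Lemma~\ref{lem:test} then takes $O(mn)$
operations. Indeed, radix sort determines the $a_i$ and $b_j$ within this
bound. If $k\ell > n$, some pair $(a_i,b_j)$ is missing from $S$ and we
reject $X$. Otherwise $M$ has at most $n$ entries, whose sum is $n$, so
Euclid's algorithm and the check of~\eqref{eq:table} take $O(n)$ operations
in total.

\subsection{Recognizing 2-products}

Let $r$ be a row of $S$ whose set of entries is $\{0,1\}$. For
$t \in \{0,1\}$, let $S^t$ be obtained by keeping the columns with entry
$t$ in row $r$, and then deleting that row. Following~\cite{ACFFHM20}, $S$
is a \emph{$2$-product} if, for some such $r$, one set $X$ splits both
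$S^0$ and $S^1$. If $S_1^t, S_2^t$ are the corresponding factors of $S^t$,
the \emph{factors} of the $2$-product are
\[
S_i = \left(\begin{array}{c|c} S_i^0 & S_i^1 \\
0 \cdots 0 & 1 \cdots 1 \end{array}\right), \qquad i = 1,2,
\]
with the last rows as their \emph{special rows}. To recognize this
structure we guess two columns instead of one.

\begin{thm}[Aprile \emph{et al.} {\cite[Theorem 12]{ACFFHM20}}]
There is an algorithm, polynomial in $m$ and $n$, that decides whether a
given matrix $S \in \R^{m \times n}$ is a $2$-product and, if so, returns
factors and their special rows.
\end{thm}

\begin{proof}
A $2$-product has at least three rows, so assume $m \geq 3$, and try each
possible row $r$. If some row $i$ is constant in both $S^0$ and $S^1$, then
$\{i\}$ splits both. Otherwise $\const(S^0) \cap \const(S^1) = \emptyset$.
By Lemma~\ref{lem:column}, applied to $S^0$ and to $S^1$ with their
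respective first columns, any set $X$ that splits both matrices satisfies
\[
X = \bigl(X \cup \const(S^0)\bigr) \cap \bigl(X \cup \const(S^1)\bigr)
  = \const(S^0[e]) \cap \const(S^1[e'])
\]
for some columns $e$ of $S^0$ and $e'$ of $S^1$. This leaves at most $n^2$
candidates. We test the non-empty proper ones on both matrices by
Lemma~\ref{lem:test}, which also supplies the matrices $S_i^t$.
\end{proof}

\end{document}
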